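\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\W{\mathscr W}
\def\H{\mathscr H}
\def\Waff{\W^{\mathrm{aff}}}
\def\Haff{\H^{\mathrm{aff}}}
\def\BD{\mathcal B}
\def\Sym{\mathfrak S}
\def\m{\mathfrak m}
\def\EE{\langle E_1\rangle}

\title{Nazarov--Wenzl algebras with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

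\begin{document}

\begin{abstract}
Ariki, Mathas and Rui proved that the cyclotomic Nazarov--Wenzl algebras are free of rank $r^n(2n-1)!!$, and cellular, when their parameters satisfy an admissibility condition. We determine these algebras as modules over an arbitrary commutative ring, with no condition on the parameters. They are direct sums, indexed by Brauer diagrams, of $n$th tensor powers of two explicit quotients of a polynomial ring. The same holds when the cyclotomic polynomial is replaced by any ideal. We deduce necessary and sufficient conditions for freeness and for cellularity. We also classify all of the irreducible modules, including those of the affine Wenzl algebra, in terms of degenerate Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

The \textsf{Brauer algebras}~\cite{Brauer} describe the endomorphisms of tensor space that commute with an orthogonal or symplectic group. By treating their Jucys--Murphy elements as new generators $X_1,\dots,X_n$, Nazarov~\cite{Naz} obtained the \textsf{affine Wenzl algebra} $\Waff_n(\Omega)$. It depends on a sequence $\Omega=(\omega_a)_{a\ge0}$ in a commutative ring $R$, through the relations $E_1X_1^aE_1=\omega_aE_1$. Ariki, Mathas and Rui~\cite{AMR} introduced the \textsf{cyclotomic Nazarov--Wenzl algebras}
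$$\W_{r,n}(\bu)=\Waff_n(\Omega)/\langle p(X_1)\rangle,\qquad p=(x-u_1)\cdots(x-u_r).$$
Their main theorem says that $\W_{r,n}(\bu)$ is free of rank $r^n(2n-1)!!$ if $2$ is invertible in $R$ and $\Omega$ is \emph{$\bu$--admissible}, which means that each $\omega_a$ is a prescribed polynomial in~$\bu$. Under the same hypotheses they proved that $\W_{r,n}(\bu)$ is cellular, and they classified its irreducible modules when $R$ is a field and $\omega_0\ne0$.

Goodman~\cite{Goo12} removed the hypothesis on $2$. He also treated \emph{semi--admissible} parameters, for which the polynomials $g$ with $g(X_1)E_1=0$ are the multiples of a product of some of the factors of $p$. This covers all parameters over a field, and the algebras are again free and cellular. Over other rings, even over $\Z$, the algebra $\W_{r,n}(\bu)$ can have torsion, and then these results do not determine it. The purpose of this paper is to remove every hypothesis on $R$, $\Omega$ and $\bu$.

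In fact we allow any ideal $P$ of $R[x]$ and study
$$\W_n(P)=\Waff_n(\Omega)/\langle g(X_1)\mid g\in P\rangle,\qquad \H_n(P)=\W_n(P)/\EE.$$
The cyclotomic algebras correspond to $P=(p)$, and the affine algebras to $P=0$. Define $R$--linear maps $\omega\colon R[x]\to R$ and $\sigma\colon R[x]\to R[x]$ by
\begin{equation}\label{sigma}
\omega(x^a)=\omega_a,\qquad \sigma(1)=1,\qquad \sigma(xg)=-x\sigma(g)+\omega(g)-g,
\end{equation}
and for $a\ge0$ set
\begin{equation}\label{rho}
\rho_a=2\omega_{2a+1}+\omega_{2a}-\sum_{b=0}^{2a}(-1)^b\omega_b\omega_{2a-b}.
\end{equation}
Let $\overline P$ be the ideal of $R[x]$ generated by $P$, $\sigma(P)$, $\omega(P)$ and all of the $\rho_a$. When $P=(p)$, it is generated by $p$, $\sigma(p)$ and the constants $\omega(x^ap)$ and $\rho_a$ (Proposition~\ref{closure}).

\begin{THEOREM}\label{A}
Let $R$ be any commutative ring, $\Omega$ any sequence in $R$ and $P$ any ideal of $R[x]$. For $n\ge2$ there is an isomorphism of $R$--modules
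$$\W_n(P)\cong\Big((R[x]/P)^{\otimes n}\Big)^{\oplus n!}\ \oplus\ \Big((R[x]/\overline P)^{\otimes n}\Big)^{\oplus((2n-1)!!-n!)}.$$
\end{THEOREM}

Tensor products are taken over $R$, and the isomorphism is explicit (Theorem~\ref{main}). If $\Omega$ is $\bu$--admissible then $\overline{(p)}=(p)$, and we recover the theorem of Ariki, Mathas and Rui. In general there is torsion. For example, if $R=\Z$, $\bu=(0,2)$ and $\Omega=(1,0,0,\dots)$ then $\W_{2,2}(\bu)\cong\Z^9\oplus(\Z/3\Z)^3$.

A count of dimensions in a generic semisimple algebra, as in \cite{AMR}, does not detect this torsion. Instead we compute the defining ideal of $\W_n(P)$ inside the affine algebra. We filter this ideal by the degrees of the \emph{expressions} for its elements, rather than by the degrees of the elements themselves. In the associated graded bimodule a relation $g(X_1)$ slides along the edges of a Brauer diagram just as a power of $X_1$ does, and this gives a normal form. The argument needs no flatness, and it does not use seminormal representations.

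Our second result gives the exact hypotheses under which the freeness and cellularity theorems of \cite{AMR} hold. A ring is \textsf{connected} if it is non--zero and its only idempotents are $0$ and~$1$.

\begin{THEOREM}\label{B}
Suppose that $R$ is connected and $\bu\in R^r$, and let $I=\overline{(p)}$.
\begin{enumerate}
\item For each $n\ge2$, the $R$--module $\W_{r,n}(\bu)$ is projective if and only if it is free, if and only if $I$ is generated by a monic polynomial. If this polynomial has degree $d\ge0$ then the rank is $r^nn!+d^n((2n-1)!!-n!)$.
\item The algebras $\W_{r,n}(\bu)$ are cellular for all $n$ if and only if $\W_{r,3}(\bu)$ is cellular, if and only if $I$ is generated by $(x-v_1)\cdots(x-v_d)$ for some $d\ge0$ and $v_1,\dots,v_d\in R$.
\item If $R$ is an integral domain then the conditions in \textup{(a)} and \textup{(b)} are equivalent. They hold if and only if either $E_1=0$ or, after renumbering $\bu$, there is a $d\ge1$ such that $\Omega$ is $(u_1,\dots,u_d)$--admissible and the elements
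$$1+2(-1)^du_i\quad(d<i\le r),\qquad u_i+u_j\quad(d<i<j\le r)$$
are units of $R$.
\end{enumerate}
\end{THEOREM}

Over a general connected ring, freeness does not imply cellularity (Example~\ref{noncellular}). Finally, Theorem~\ref{A} allows us to classify the irreducible modules whether or not the algebra is cellular.

\begin{THEOREM}\label{C}
Let $R$, $\Omega$ and $P$ be arbitrary and let $n\ge2$. The isomorphism classes of irreducible $\W_n(P)$--modules are in bijection with the disjoint union of
\begin{enumerate}
\item the isomorphism classes of irreducible $\H_n(P)$--modules;
\item the isomorphism classes of irreducible $\H_{n-2f}(\overline P)$--modules, for $1\le f<\frac n2$;
\item when $n$ is even, the maximal ideals of $R$ which contain $\overline P\cap R$ and do not contain every $\omega_a$.
\end{enumerate}
\end{THEOREM}

Taking $P=0$ classifies all irreducible modules of the affine Wenzl algebra. Over a field of any characteristic we determine which of them are finite dimensional (Corollary~\ref{affine irreds}).

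We close the introduction with some remarks on related work. Goodman~\cite{Goo11,Goo12} showed that $\bu$--admissibility is equivalent to the linear independence of $E_1,X_1E_1,\dots,X_1^{r-1}E_1$, by computing $S_1p(X_1)E_1$; the map $\sigma$ records this computation. For semi--admissible parameters, the rank formula and the cellularity in Theorem~\ref{B} are due to him~\cite{Goo12}, and we construct the cellular basis by his method. Our normal form uses conjugates of $X_1$ in place of the $X_j$, a device from the theory of cyclotomic BMW algebras~\cite{GH,WY,Goo12}. Rui and Song~\cite{RuiSong} proved basis theorems for the affine and cyclotomic Brauer categories. Over a field of characteristic different from~$2$, Savage and Webster~\cite{SW} extended these to all parameters and computed the minimal polynomial of the dot as a greatest common divisor. The ideal $\overline P$ plays the role of that polynomial here. The recent connections with iquantum groups~\cite{GRS,BSW} also concern fields of characteristic different from $2$, and go in another direction.

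For cyclotomic algebras over a field, the irreducible modules were classified in \cite{AMR,RuiSi,Goo12}. Rui~\cite{Rui} used idempotent truncation, as we do, to classify the finite dimensional irreducible modules of the affine BMW algebras over an algebraically closed field. He remarked that the degenerate case is similar, and left open the question of which labels occur. Corollary~\ref{affine irreds} answers this question in the degenerate case.

\section{The affine Wenzl algebra over an arbitrary ring}

In this section we fix notation and extend Nazarov's basis theorem to rings in which $2$ need not be invertible. Throughout the paper $R$ is a commutative ring and $\Omega=(\omega_a)_{a\ge0}$ is a sequence in $R$.

\begin{Defn}[Nazarov~\cite{Naz}; see {\cite[Definition~2.1]{AMR}}]\label{relations}
The algebra $\Waff_n=\Waff_n(\Omega)$ is the unital $R$--algebra with generators $S_i,E_i$ $(1\le i<n)$ and $X_j$ $(1\le j\le n)$, and the following relations.
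\begin{enumerate}
\item $S_i^2=1$, $S_iS_{i+1}S_i=S_{i+1}S_iS_{i+1}$, $E_i^2=\omega_0E_i$ and $E_iS_i=E_i=S_iE_i$.
\item $S_i$ and $E_i$ commute with $S_j$ and $E_j$ if $|i-j|>1$, and with $X_j$ if $j\ne i,i+1$. The $X_j$ commute with each other.
\item $S_iE_{i+1}E_i=S_{i+1}E_i$, $E_{i+1}E_iS_{i+1}=E_{i+1}S_i$, $E_{i+1}E_iE_{i+1}=E_{i+1}$ and $E_iE_{i+1}E_i=E_i$.
\item $S_iX_i-X_{i+1}S_i=E_i-1=X_iS_i-S_iX_{i+1}$.
\item $E_i(X_i+X_{i+1})=0=(X_i+X_{i+1})E_i$.
\item $E_1X_1^aE_1=\omega_aE_1$, for $a>0$.
\end{enumerate}
The sequence $\Omega$ is \textsf{admissible} if $\rho_a=0$ for all $a\ge0$.
\end{Defn}

There is an anti--involution $*$ of $\Waff_n$ fixing the generators \cite[(2.2)]{AMR}, and it descends to each $\W_n(P)$. When $n=1$ we have $\W_1(P)=\H_1(P)=R[x]/P$.

Let $\BD(n)$ be the set of the $(2n-1)!!$ Brauer diagrams with top vertices $1,\dots,n$ and bottom vertices $\bar1,\dots,\bar n$. An edge joining two vertices in the same row is an \textsf{arc}, and the other edges are \textsf{through edges}. In a product of diagrams the left factor is placed on top. The $S_i$ and $E_i$ satisfy the defining relations of the Brauer algebra \cite[Proposition~2.7]{AMR}, so each $\gamma\in\BD(n)$ determines an element $B_\gamma\in\Waff_n$, and these elements multiply as the diagrams do.

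We identify $w\in\Sym_n$ with the diagram joining each $\bar j$ to $w(j)$, and write $S_w=B_w$. Let $E_{ab}=S_wE_1S_w^{-1}$, where $w(1)=a$ and $w(2)=b$. If $\gamma$ has $f$ arcs in each row then
\begin{equation}\label{factor}
B_\gamma=S_vE_1E_3\cdots E_{2f-1}S_w,\qquad\text{for some }v,w\in\Sym_n.
\end{equation}
In particular, if $\{a,b\}$ is an arc of $\gamma$ then $B_\gamma=E_{ab}B_{\gamma'}$ for some $\gamma'$, and similarly for the bottom row.

We \textsf{mark} one vertex on each edge of $\gamma$: the top end of a through edge, the right end of a top arc and the left end of a bottom arc. Write $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. A monomial $X^\alpha B_\gamma X^\beta$ is \textsf{regular} if $\alpha_i=0$ whenever $i$ is unmarked and $\beta_i=0$ whenever $\bar i$ is unmarked. Its degree is $\sum_i(\alpha_i+\beta_i)$.

Let $F_k\subseteq\Waff_n$ be the span of the words in the generators which contain at most $k$ letters $X_j$, let $F_{-1}=0$, and let $G=\bigoplus_kF_k/F_{k-1}$ be the associated graded algebra. We use the same symbols for the generators of $G$. By relation~(d), we have $S_wX_j=X_{w(j)}S_w$ in~$G$.

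\begin{Defn}\label{sliding}
Let $M$ be a $G$--bimodule and let $\varepsilon=\pm1$. Elements $t_1,\dots,t_n\in M$ form a \textsf{sliding family} of sign $\varepsilon$ if, for all admissible indices,
\begin{enumerate}
\item[(T1)] $S_wt_j=t_{w(j)}S_w$ and $X_kt_j=t_jX_k$;
\item[(T2)] $E_{ab}t_j=t_jE_{ab}$ if $j\notin\{a,b\}$;
\item[(T3)] $t_aE_{ab}=\varepsilon t_bE_{ab}$ and $E_{ab}t_a=\varepsilon E_{ab}t_b$;
\item[(T4)] $E_{ab}X_a^kt_aE_{ab}=0$ for all $k\ge0$.
\end{enumerate}
\end{Defn}

These axioms are left--right symmetric. Once (T1) is known, it is enough to check (T2) for $(j,a,b)=(1,2,3)$, and (T3) and (T4) for $(a,b)=(1,2)$, because the other cases follow by conjugation. Hence, for $m\ge1$, the elements $t_j=X_j^m$ form a sliding family of sign $(-1)^m$ in $G$. Here (T4) holds because $E_1X_1^{k+m}E_1\in F_0$.

\begin{Lemma}\label{slide}
Let $t_1,\dots,t_n$ be a sliding family of sign $\varepsilon$ and let $\gamma\in\BD(n)$.
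\begin{enumerate}
\item If $\{a,\bar b\}$ is an edge of $\gamma$ then $t_aB_\gamma=B_\gamma t_b$. If $\{a,b\}$ is an edge then $t_aB_\gamma=\varepsilon t_bB_\gamma$. If $\{\bar a,\bar b\}$ is an edge then $B_\gamma t_a=\varepsilon B_\gamma t_b$.
\item Let $Y=X^\alpha B_\gamma X^\beta\in G$ and $1\le i<n$. Then $E_it_iY$ is equal to $0$, or to $\varepsilon t_cE_iY$ for some $c\notin\{i,i+1\}$, or to $E_iYt_l$, where $\{i,\bar l\}$ is an edge of $\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{factor} and (T1)--(T3). For (b), write $t_iY=X^\alpha t_iB_\gamma X^\beta$ and consider the edge of $\gamma$ containing $i$. If it is $\{i,\bar l\}$ then $t_iY=Yt_l$. If it is $\{i,c\}$ with $c\ne i+1$ then $t_iY=\varepsilon t_cY$, and $t_c$ commutes with $E_i$. Finally, suppose that it is $\{i,i+1\}$, so that $B_\gamma=E_iB_{\gamma'}$. By relations (b) and (e),
\begin{equation}\label{EX}
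E_iX^\alpha=\pm X^{\alpha'}E_iX_i^k,\qquad\text{where }k=\alpha_i+\alpha_{i+1}\text{ and }\alpha'_i=\alpha'_{i+1}=0.
\end{equation}
So $E_it_iY=0$ by (T4).
\end{proof}

Applying \eqref{EX}, and then Lemma~\ref{slide}(b) with $t_j=X_j^k$ if $k>0$, shows that in $G$ we have
\begin{equation}\label{reduce}
E_iX^\alpha B_\gamma=0\qquad\text{or}\qquad E_iX^\alpha B_\gamma=\pm X^{\alpha''}E_iB_\gamma X_l^m,
\end{equation}
where $\alpha''_i=\alpha''_{i+1}=0$, and either $m=0$ or $\{i,\bar l\}$ is a through edge of $\gamma$. This gives a short proof of the following fact, which goes back to Nazarov~\cite[\S4]{Naz}.

\begin{Lemma}\label{span}
For any $R$ and $\Omega$, the module $F_k$ is spanned by the regular monomials of degree at most $k$.
\end{Lemma}

\begin{proof}
The span in $G$ of all monomials $X^\alpha B_\gamma X^\beta$ contains $1$. It is closed under left multiplication by $X_j$ and $S_i$, and also by $E_i$ because of \eqref{reduce}. Hence it is equal to $G$. By Lemma~\ref{slide}(a), each monomial is equal in $G$ to a regular monomial of the same degree, up to sign. Now use induction on $k$.
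\end{proof}

When $2$ is invertible in $R$, the next result is Nazarov's basis theorem \cite[Theorem~4.6]{Naz}, in the form stated in \cite[Theorem~2.12]{AMR}. We deduce the general case from that one.

\begin{Theorem}\label{affine basis}
Suppose that $\Omega$ is admissible. Then the regular monomials are an $R$--basis of $\Waff_n(\Omega)$.
\end{Theorem}

\begin{proof}
Regard $\rho_a$ as a polynomial in indeterminates $z_0,z_1,\dots$ in place of $\omega_0,\omega_1,\dots$. Set
$$\Lambda_a=\Z[z_0,z_1,\dots]/(\rho_0,\dots,\rho_{a-1}),\qquad\Lambda=\varinjlim\Lambda_a.$$
We claim that $\Lambda_a$ has no $2$--torsion. This is clear for $a=0$; assume it for some $a$. Modulo $2$ we have $\rho_a\equiv z_{2a}+z_a^2$. This polynomial is monic in $z_{2a}$, and $z_{2a}$ does not occur in the reductions of $\rho_0,\dots,\rho_{a-1}$. So $\rho_a$ is not a zero divisor in $\Lambda_a/2\Lambda_a$. If $2h=c\rho_a$ in $\Lambda_a$ then it follows that $c=2c'$, and so $h=c'\rho_a$. Hence $\Lambda_{a+1}$ has no $2$--torsion, proving the claim.

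Therefore $\Lambda$ embeds in $\Lambda[\frac12]$. The regular monomials are linearly independent over $\Lambda[\frac12]$ by Nazarov's theorem, so they are linearly independent in the affine Wenzl algebra over $\Lambda$. They span this algebra by Lemma~\ref{span}. As $\Omega$ is admissible, $\Waff_n(\Omega)$ is obtained from it by base change along the map $\Lambda\to R$ sending $z_a$ to $\omega_a$.
\end{proof}

The quotient $\Haff_n=\Waff_n/\EE$ is the degenerate affine Hecke algebra, which does not depend on $\Omega$. The monomials $X^\alpha S_w$ are a basis of $\Haff_n$. This holds in characteristic zero by \cite[Theorem~3.2.2]{Klesh}, hence over $\Z$ by Lemma~\ref{span}, and hence over any ring. Consequently, for any $\Omega$, the ideal $\EE$ of $\Waff_n$ is spanned by the regular monomials with $\gamma\notin\Sym_n$.

\section{Stable ideals and admissibility}

In this section we find polynomials $g$ for which $g(X_1)E_1$ is forced to vanish in $\W_n(P)$. We will see in section~4 that there are no others. We assume that $n\ge2$.

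If $g=\sum_ac_ax^a$ then we write $g^\circ=\sum_{a\text{ odd}}c_ax^{a-1}$, so that $g(x)-g(-x)=2xg^\circ(x)$. Induction on $a$ using \eqref{sigma} gives
\begin{equation}\label{sigma formula}
\sigma(x^a)=(-x)^a+\sum_{b=0}^{a-1}\omega_{a-1-b}(-x)^b-(x^a)^\circ.
\end{equation}
In particular, if $g$ has degree $m$ then $\sigma(g)-(-1)^mg$ has degree less than $m$.

\begin{Lemma}\label{two strands}
For all $g\in R[x]$ and $a\ge0$ we have, in $\Waff_n$,
$$S_1g(X_1)E_1=\sigma(g)(X_1)E_1,\qquad E_1g(X_1)E_1=\omega(g)E_1,\qquad\rho_aE_1=0.$$
If $\Omega$ is admissible then $\sigma^2=1$ and $\omega(h\,\sigma(g))=\omega(\sigma(h)\,g)$ for all $g,h\in R[x]$.
\end{Lemma}

\begin{proof}
The second identity is a defining relation. The first follows by induction on the degree, using $S_1E_1=E_1$, $S_1X_1=X_2S_1+E_1-1$ and $X_2E_1=-X_1E_1$. Multiplying it on the left by $E_1$ shows that $\omega(g-\sigma(g))E_1=0$. By \eqref{sigma formula}, $\omega(g-\sigma(g))=\rho_a$ when $g=x^{2a+1}$.

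If $\Omega$ is admissible then $g\mapsto g(X_1)E_1=g(-X_2)E_1$ is injective by Theorem~\ref{affine basis}. So $S_1^2=1$ implies that $\sigma^2=1$. The last identity follows by evaluating $E_1h(X_1)S_1g(X_1)E_1$ in two ways, using the first identity and its image under~$*$.
\end{proof}

\begin{Defn}
An ideal $I$ of $R[x]$ is \textsf{stable} if $\sigma(I)\subseteq I$, $\omega(I)\subseteq I$ and $\rho_a\in I$ for all $a\ge0$.
\end{Defn}

\begin{Prop}\label{closure}
The ideal $\overline P$ is the smallest stable ideal containing $P$. If $\Gamma$ generates $P$ then $\overline P$ is generated by the elements $g$, $\sigma(g)$, $\omega(x^ag)$ and $\rho_a$, for $g\in\Gamma$ and $a\ge0$.
\end{Prop}

\begin{proof}
Let $I$ be the ideal generated by these elements. Then $P\subseteq I\subseteq\overline P$, and $\overline P$ is contained in every stable ideal containing $P$. So it is enough to show that $I$ is stable. As $\sigma$ and $\omega$ are $R$--linear, we may replace $R$ by its quotient by the constants $\omega(x^ag)$ and $\rho_a$. Then $\Omega$ is admissible and $\omega(P)=0$.

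By Lemma~\ref{two strands}, $\omega(x^a\sigma(g))=\omega(\sigma(x^a)g)=0$ for $g\in\Gamma$, so $\omega(I)=0$. Hence $\sigma(xh)=-x\sigma(h)-h$ for all $h\in I$. It follows that the set of $h\in I$ with $\sigma(h)\in I$ is an ideal. This ideal contains $\Gamma$, and it contains $\sigma(\Gamma)$ because $\sigma^2=1$. So it is equal to $I$.
\end{proof}

\begin{Defn}\label{q-admissible}
Let $q\in R[x]$ be monic of degree $d\ge1$. Then $\Omega$ is \textsf{$q$--admissible} if, in $R((y^{-1}))$,
$$q(y)\sum_{a\ge0}\omega_ay^{-a-1}=(-1)^dq(-y)-q(y)+q^\circ(y).$$
If $q=(x-v_1)\cdots(x-v_d)$ then we also say that $\Omega$ is \textsf{$(v_1,\dots,v_d)$--admissible}.
\end{Defn}

The right hand side has degree less than $d$, so this equation expresses each $\omega_a$ as an integral polynomial in the coefficients of $q$. When $2$ is invertible it is a rearrangement of the condition in \cite[Lemma~3.8]{AMR}. It therefore agrees with the definition in \cite{AMR} and with its integral form in \cite[\S3]{Goo12}. A $q$--admissible sequence is admissible, since this amounts to polynomial identities over $\Z$ which hold generically by \cite[Corollary~3.9]{AMR}.

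\begin{Lemma}\label{monic stable}
Let $q$ be monic of degree $d\ge1$. The following are equivalent:
\begin{enumerate}
\item the ideal $(q)$ is stable;
\item $\sigma(q)=(-1)^dq$ and $\omega(x^aq)=0$ for all $a\ge0$;
\item $\Omega$ is $q$--admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{sigma formula} and linearity, every $g\in R[x]$ satisfies
$$g(y)\sum_{a\ge0}\omega_ay^{-a-1}=\sigma(g)(-y)-g(y)+g^\circ(y)+\sum_{a\ge0}\omega(x^ag)y^{-a-1}.$$
So (b) and (c) are equivalent. Part (a) implies (b) because $(q)$ contains no non--zero polynomial of degree less than $d$. If (b) and (c) hold then all $\rho_a=0$, so $\overline{(q)}=(q)$ by Proposition~\ref{closure}.
\end{proof}

Suppose that $\omega$ vanishes on the ideal $(g)$. Then \eqref{sigma} gives $\sigma(x^ag)=(-x)^a\sigma(g)-(x^a)^\circ g$, so that
\begin{equation}\label{leibniz}
\sigma(hg)=h(-x)\sigma(g)-h^\circ g\qquad\text{for all }h\in R[x].
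\end{equation}

\begin{Prop}\label{cofactor}
Let $q$ be monic of degree $d\ge1$, let $h\in R[x]$, and suppose that $\Omega$ is $q$--admissible. Then
$$\overline{(qh)}=q\cdot\big(h,\ (1+2(-1)^dx)h^\circ\big).$$
\end{Prop}

\begin{proof}
By Proposition~\ref{closure} and Lemma~\ref{monic stable}, $\overline{(qh)}$ is generated by $qh$ and $\sigma(qh)$. Since $h(-x)=h-2xh^\circ$, equation \eqref{leibniz} gives
$$\sigma(qh)=(-1)^dqh-(1+2(-1)^dx)h^\circ q.\qedhere$$
\end{proof}

\section{The defining ideal and Theorem~A}

We now compute the ideal of $\Waff_n$ generated by a set of polynomials in $X_1$. For $1\le j\le n$ let
$$L_j=S_wX_1S_w^{-1},\qquad\text{where }w(1)=j.$$
This is independent of $w$ because $X_1$ commutes with $S_2,\dots,S_{n-1}$. We have $L_j\equiv X_j$ modulo $F_0$.

Suppose that the marked vertices of $\gamma\in\BD(n)$ are $i_1,\dots,i_k$ and $\bar i_{k+1},\dots,\bar i_n$, where $i_1<\dots<i_k$ and $i_{k+1}<\dots<i_n$. Define an $R$--linear map $\Phi_\gamma\colon R[x]^{\otimes n}\to\Waff_n$ by
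$$\Phi_\gamma(g_1\otimes\dots\otimes g_n)=g_1(L_{i_1})\cdots g_k(L_{i_k})\,B_\gamma\,g_{k+1}(L_{i_{k+1}})\cdots g_n(L_{i_n}).$$
Together these maps give $\Phi\colon T\to\Waff_n$, where
$$T=T_0\oplus T_1,\qquad T_0=\bigoplus_{\gamma\in\Sym_n}R[x]^{\otimes n},\qquad T_1=\bigoplus_{\gamma\in\BD(n)\setminus\Sym_n}R[x]^{\otimes n}.$$
For an ideal $I$ of $R[x]$, let $T_i(I)\subseteq T_i$ be spanned by the pure tensors with at least one factor in $I$, and let $T(I)=T_0(I)\oplus T_1(I)$. By the right exactness of tensor products, $T_i/T_i(I)$ is a direct sum of copies of $(R[x]/I)^{\otimes n}$.

\begin{Lemma}\label{Phi}
The map $\Phi$ is surjective, and it is bijective if $\Omega$ is admissible. For every $\Omega$ it induces an isomorphism $T_0\cong\Haff_n$, and $\Phi(T_1)=\EE$.
\end{Lemma}

\begin{proof}
If $k=a_1+\dots+a_n$ then $\Phi_\gamma(x^{a_1}\otimes\dots\otimes x^{a_n})$ is congruent to a regular monomial of degree $k$ modulo $F_{k-1}$, and each regular monomial arises exactly once in this way. All but the last statement now follow by unitriangularity from Lemma~\ref{span}, Theorem~\ref{affine basis} and the basis of $\Haff_n$. The last statement follows from the others, since $\Phi(T_1)\subseteq\EE$.
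\end{proof}

The next result is the heart of the paper.

\begin{Prop}\label{key}
\leavevmode
\begin{enumerate}
\item If $I$ is a stable ideal of $R[x]$ then the two--sided ideal of $\Waff_n$ generated by $\{g(X_1)\mid g\in I\}$ is $\Phi(T(I))$.
\item If $P$ is any ideal of $R[x]$ then the two--sided ideal of $\Haff_n$ generated by $\{g(X_1)\mid g\in P\}$ is the image of $\Phi(T_0(P))$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Call this ideal $K$. Since $g(L_j)$ is conjugate to $g(X_1)$, we have $\Phi(T(I))\subseteq K$. To prove the reverse inclusion, let $K_{-1}=0$ and
$$K_k=\sum_{\substack{0\ne g\in I,\ a,b\ge0\\a+\deg g+b\le k}}F_a\,g(X_1)\,F_b.$$
Then $K=\bigcup_kK_k$ and $M=\bigoplus_kK_k/K_{k-1}$ is a graded $G$--bimodule. Note that $K_k$ is not defined as $K\cap F_k$, and we do not claim that $M$ embeds in $G$. By induction on $k$, it is enough to show that $K_k/K_{k-1}$ is spanned by classes of elements of $\Phi(T(I))\cap K_k$.

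For $0\ne g\in I$ of degree $m$, let $t_j(g)$ be the class of $g(L_j)$ in $K_m/K_{m-1}$. The elements $t_1(g)$ generate $M$ as a bimodule. Fix $g$ and write $t_j=t_j(g)$.

\smallskip\noindent\textbf{Step 1.} \emph{The $t_j$ satisfy \textup{(T1)} and $X_j^kt_j=t_j(x^kg)$. If $m>0$ then they form a sliding family of sign $(-1)^m$.}

The identity $S_wt_j=t_{w(j)}S_w$ holds by the definition of $L_j$. The identities $X_kt_1=t_1X_k$, $X_1^kt_1=t_1(x^kg)$ and, if $n\ge3$, $E_2t_1=t_1E_2$ already hold in $\Waff_n$. Conjugating them by $S_w$ in the $G$--bimodule $M$ gives (T1), (T2) and $X_j^kt_j=t_j(x^kg)$.

By Lemma~\ref{two strands},
$$g(L_2)E_1=S_1g(X_1)E_1=\sigma(g)(X_1)E_1.$$
As $I$ is stable, $\sigma(g)-(-1)^mg$ is an element of $I$ of degree less than $m$. Hence $t_2E_1=(-1)^mt_1E_1$. Applying $*$ to the last display gives $E_1t_2=(-1)^mE_1t_1$ in the same way, so (T3) holds. Finally,
$$E_1X_1^kg(X_1)E_1=\omega(x^kg)E_1\in K_0,$$
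because $\omega(x^kg)$ is a constant belonging to $I$. If $m>0$ then this proves (T4).

\smallskip\noindent\textbf{Step 2.} \emph{The bimodule $Gt_1G$ is spanned by the elements
\begin{equation}\label{normal}
X^\alpha t_iB_\gamma X^\beta\quad(i\text{ marked}),\qquad X^\alpha B_\gamma t_iX^\beta\quad(\bar i\text{ marked}),
\end{equation}
where $X^\alpha B_\gamma X^\beta$ is regular.}

If $m=0$ then $g$ is a scalar. In this case the $t_j$ are all equal and commute with $G$, so the claim follows from Lemma~\ref{span}.

Suppose that $m>0$ and let $N=\sum_j(t_jG+Gt_j)$. By (T1), $N$ is closed under left multiplication by $S_i$ and $X_k$. Let $Y\in G$ be a monomial. If $j\notin\{i,i+1\}$ then $E_it_jY\in N$ by (T2). Otherwise $E_it_jY=\pm E_it_iY$ by (T3), and this lies in $N$ by Lemma~\ref{slide}(b). So $N$ is a left submodule. By symmetry it is a sub--bimodule, and so $N=Gt_1G$.

Now $N$ is spanned by the elements $t_jY$ and $Yt_j$, with $Y$ a regular monomial. By (T1) and Lemma~\ref{slide}(a) we can move $t_j$ along its edge to the marked vertex, at the cost of a sign. This proves the claim.

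\smallskip\noindent\textbf{Step 3.} Consider an element \eqref{normal} of degree $k$. Let $a_1,\dots,a_n$ be the exponents of $X^\alpha B_\gamma X^\beta$ at the marked vertices, and suppose that $t_i$ lies at the $s$th marked vertex. Then
$$\Phi_\gamma(x^{a_1}\otimes\dots\otimes x^{a_s}g\otimes\dots\otimes x^{a_n})\in\Phi(T(I))\cap K_k.$$
We have $L_j=X_j$ in $G$, and by Step~1, $t_i(x^{a_s}g)=X_i^{a_s}t_i$ and $t_i$ commutes with every $X_j$. So the class of this element in $K_k/K_{k-1}$ is the given element \eqref{normal}. This proves (a).

\smallskip
(b) Define $K_k$, $M$ and $t_j(g)$ in the same way, using $P$ and the image of the filtration in $\Haff_n$. The proofs of (T1) and of $X_j^kt_j=t_j(x^kg)$ did not use stability. The associated graded algebra of $\Haff_n$ is spanned by the monomials $X^\alpha S_w$. So (T1) alone shows that the bimodule generated by $t_1$ is spanned by the elements $X^\alpha t_iS_w$. Step~3 now applies without change.
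\end{proof}

We can now prove the precise form of Theorem~\ref{A}.

\begin{Theorem}\label{main}
Let $R$, $\Omega$ and $P$ be arbitrary and let $n\ge2$. The kernel of the surjection $T\to\W_n(P)$ induced by $\Phi$ is $T_0(P)\oplus T_1(\overline P)$. Hence $\Phi$ induces an isomorphism
$$\bigoplus_{\gamma\in\Sym_n}(R[x]/P)^{\otimes n}\ \oplus\bigoplus_{\gamma\in\BD(n)\setminus\Sym_n}(R[x]/\overline P)^{\otimes n}\ \cong\ \W_n(P).$$
\end{Theorem}

\begin{proof}
Let $I=\overline P$. Clearly $T_0(P)$ lies in the kernel. To deal with $T_1(I)$, fix $g\in I$ and work in $\W_n(P)$. By Lemma~\ref{two strands}, the set of polynomials $h$ with $h(X_1)E_1=0$ is a stable ideal containing $P$. So $g(X_1)E_1=0$ by Proposition~\ref{closure}. If $n\ge3$ then also
$$g(X_1)E_2=g(X_1)E_2E_1E_2=E_2\,g(X_1)E_1E_2=0.$$
Conjugating by permutations which fix $1$ gives $g(X_1)E_{ab}=0$ for all $a\ne b$. If $\gamma\notin\Sym_n$ then $B_\gamma=E_{ab}B_{\gamma'}$ for some $a$, $b$ and $\gamma'$, so
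$$g(X_1)X^\alpha B_\gamma X^\beta=X^\alpha g(X_1)E_{ab}B_{\gamma'}X^\beta=0.$$
Hence $g(X_1)\EE=0$. Applying $*$ and conjugating, we obtain $g(L_j)\EE=0=\EE g(L_j)$ for all $j$. As $B_\gamma\in\EE$ for $\gamma\notin\Sym_n$, it follows that $T_1(I)$ lies in the kernel.

Conversely, suppose that $z_0+z_1$ lies in the kernel, where $z_i\in T_i$. Then $z_0$ maps to zero in $\H_n(P)$, so $z_0\in T_0(P)$ by Proposition~\ref{key}(b) and Lemma~\ref{Phi}. Hence $z_1$ lies in the kernel.

Let $R'=R/(\rho_0,\rho_1,\dots)$, and use primes for objects defined over $R'$. The image $\Omega'$ of $\Omega$ is admissible and the image $I'$ of $I$ in $R'[x]$ is stable. There is a homomorphism $\W_n(P)\to\W_n'(I')$ compatible with $\Phi$ and $\Phi'$. By Proposition~\ref{key}(a), the image $z_1'$ of $z_1$ satisfies $\Phi'(z_1')\in\Phi'(T'(I'))$. The map $\Phi'$ is injective by Lemma~\ref{Phi}, so $z_1'\in T_1'(I')$. Finally, $T_1/T_1(I)=T_1'/T_1'(I')$ because $I$ contains every $\rho_a$. Therefore $z_1\in T_1(I)$.
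\end{proof}

We will use the following observation several times. If $A$ is a commutative $R$--algebra and $k\ge1$ then a map $A^{\otimes k}\to A^{\otimes(k+1)}$ given by inserting a factor $1$ is split injective. Indeed, multiplying the new factor into a neighbouring one gives a left inverse.

\begin{Cor}\label{consequences}
Let $R$, $\Omega$ and $P$ be arbitrary and let $n\ge2$.
\begin{enumerate}
\item In $\W_n(P)$ we have $g(X_1)E_1=0$ if and only if $g\in\overline P$.
\item The surjection $\W_n(P)\to\W_n(\overline P)$ restricts to an isomorphism between the ideals generated by $E_1$.
\item The natural homomorphism $\W_{n-1}(P)\to\W_n(P)$ is injective.
\end{enumerate}
\end{Cor}

\begin{proof}
We have $S_1g(X_1)E_1=g(L_2)E_1$, and this is the image of a pure tensor in $T_1$ with one factor $g$ and all other factors $1$. This proves (a). In (b) both ideals are identified with $T_1/T_1(\overline P)$, because $\overline P$ is stable. The map in (c) adds the edge $\{n,\bar n\}$ to each diagram and inserts a factor $1$ in each tensor.
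\end{proof}

\begin{Example}
Let $R=\Z$, $\bu=(u_1,u_2)$ and $\omega_a=(2u_1+1)u_1^a$, so that $\Omega$ is $(x-u_1)$--admissible. By Proposition~\ref{cofactor}, $\overline{(p)}=(x-u_1)\cdot(x-u_2,\,2u_2-1)$. Hence $\Z[x]/\overline{(p)}\cong\Z\oplus\Z/(2u_2-1)$, and for $n\ge2$,
$$\W_{2,n}(\bu)\cong\Z^{\,2^nn!+N}\oplus\big(\Z/(2u_2-1)\big)^{(2^n-1)N},\qquad N=(2n-1)!!-n!.$$
\end{Example}

\begin{Remark}
In Theorem~\ref{main} the elements $L_j$ cannot be replaced by the $X_j$. For example, if $R=\Z$ and $P=(2x)$ then $L_2=X_2-S_1$ in $\H_2(P)$, so $2X_2=2S_1\ne0$.
\end{Remark}

\section{Freeness and cellularity of $\W_{r,n}(\bu)$}

In this section we prove Theorem~\ref{B}. We begin with a result on idempotents which is also the key to Theorem~\ref{C}. Notice that truncation replaces $P$ by $\overline P$.

\begin{Prop}\label{truncation}
Suppose that $n\ge3$ and let $e=E_{n-1}E_{n-2}\in\W_n(P)$. Then $e$ is an idempotent which generates the ideal $\EE$. The map $a\mapsto ae$, for $a\in\Waff_{n-2}$, induces an algebra isomorphism $\W_{n-2}(\overline P)\cong e\W_n(P)e$.
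\end{Prop}

\begin{proof}
Write $E=E_{n-1}$, and regard elements of $\Waff_{n-2}$ as elements of $\Waff_n$ via the natural map. They commute with $E$. Since $eE=E$, we have $(ae)(be)=abe$ for $a,b\in\Waff_{n-2}$. So $e$ is an idempotent and $a\mapsto ae$ is a homomorphism into $e\W_n(P)e$. Also, $e$ generates the same ideal as $E$, which is conjugate to $E_1$.

For surjectivity it is enough to show that $EF_kE\subseteq\Waff_{n-2}E$ in $\Waff_n$. We use induction on $k$. Let $Y$ be a monomial of degree $k$. By \eqref{reduce}, in $G$ the element $EY$ is a scalar multiple of a monomial $X^\alpha B_\gamma X^\beta$ such that $\{n-1,n\}$ is an arc of $\gamma$ and $\alpha_{n-1}=\alpha_n=0$. By the image of \eqref{reduce} under $*$, the element $B_\gamma X^\beta E$ is either zero or of the form $\pm X_l^mB_\gamma EX^{\beta'}$. Here $\beta'_{n-1}=\beta'_n=0$, and if $m>0$ then $l$ lies on a through edge of $\gamma$, so that $l\le n-2$. Moreover, $B_\gamma E$ is a scalar multiple of $B_{\gamma'}E$ for some $\gamma'\in\BD(n-2)$. Therefore, in $\Waff_n$,
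$$EYE=aE+z,\qquad\text{with }a\in\Waff_{n-2}\text{ and }z\in F_{k-1}.$$
As $z\in E\Waff_n\cap\Waff_nE$, we have $z=EE_{n-2}\,z\,E_{n-2}E\in EF_{k-1}E$. This completes the induction.

Finally, $ae=0$ if and only if $aE=0$. For $\gamma\in\BD(n-2)$, let $\gamma^+\in\BD(n)\setminus\Sym_n$ be obtained by adding the arcs $\{n-1,n\}$ and $\{\overline{n-1},\bar n\}$. Then $\Phi_\gamma(z)E=\Phi_{\gamma^+}(z^+)$, where $z^+$ is obtained from $z\in R[x]^{\otimes(n-2)}$ by inserting two factors $1$. By Theorem~\ref{main}, the kernel of $a\mapsto ae$ is therefore the submodule $\Phi(T(\overline P))$ of $\Waff_{n-2}$. This is the defining ideal of $\W_{n-2}(\overline P)$, trivially if $n=3$ and by Proposition~\ref{key}(a) otherwise.
\end{proof}

We use the definition of a cellular algebra of Graham and Lehrer~\cite{GL}, with the modification used in \cite{GG,Goo12}: the identity $C_{\mathfrak s\mathfrak t}^*=C_{\mathfrak t\mathfrak s}$ is required only modulo basis elements with larger labels. The two definitions give the same class of algebras when $2$ is invertible. We need three known facts.
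\begin{enumerate}
\item[(C1)] A cellular algebra has a finite chain of ideals whose successive quotients are bimodules $\Delta\otimes_R\Delta'$, where $\Delta$ is a left module, $\Delta'$ is a right module and both are free of finite rank over $R$ \cite{GL}.
\item[(C2)] For all $R$ and $\bu$, the algebra $\H_{r,n}(\bu)=\H_n((p))$ is cellular with respect to $*$ \cite[Theorem~6.3]{AMR}.
\item[(C3)] If $\bv\in R^d$ and $\Omega$ is $\bv$--admissible then $\W_{d,n}(\bv)$ has a cellular basis with respect to $*$, with labels $(f,\lambda)$. The labels with $f\ge1$ form an upper set, and the corresponding basis elements span $\EE$. See \cite[Theorem~7.17]{AMR}, and \cite[\S3]{Goo12} for rings in which $2$ is not invertible.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $A=R[x]/I$. This is a finitely generated $R$--module because $p\in I$.

(a) If $I$ is generated by a monic polynomial of degree $d$ then Theorem~\ref{A} shows that $\W_{r,n}(\bu)$ is free of the stated rank. Conversely, suppose that $\W_{r,n}(\bu)$ is projective. By Theorem~\ref{A}, $A^{\otimes n}$ is projective, and hence so is its direct summand $A$. As $R$ is connected, $A$ has constant rank, say $d$. The characteristic polynomial $q$ of $x$ acting on $A$ is monic of degree $d$, and $q\in I$ by the Cayley--Hamilton theorem. The map $R[x]/(q)\to A$ is a surjection between projective modules of the same rank, so it is an isomorphism. Hence $I=(q)$.

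(b) Suppose first that $I=(q)$, where $q=(x-v_1)\cdots(x-v_d)$. If $d=0$ or $n=1$ then $\W_{r,n}(\bu)=\H_{r,n}(\bu)$ and (C2) applies. Otherwise $\Omega$ is $\bv$--admissible by Lemma~\ref{monic stable}, and we follow Goodman~\cite[\S6]{Goo12}. By Corollary~\ref{consequences}(b), the surjection $\W_{r,n}(\bu)\to\W_{d,n}(\bv)$ identifies the two ideals $\EE$, compatibly with multiplication and with $*$. So (C3) gives a basis of the ideal $\EE$ of $\W_{r,n}(\bu)$ which satisfies the cellular axioms. Adjoin arbitrary lifts of a cellular basis of $\H_{r,n}(\bu)$, and declare their labels to be smaller than all of the labels with $f\ge1$. The cellular axioms for the new elements need only be checked modulo $\EE$, where they hold by (C2). Hence $\W_{r,n}(\bu)$ is cellular.

Now suppose that $\W=\W_{r,3}(\bu)$ is cellular. Then it is free, so $I=(q)$ with $q$ monic, by (a). By Proposition~\ref{truncation} there is an idempotent $e$ with $e\W e\cong A=R[x]/(q)$. Multiplying the chain in (C1) by $e$ on both sides gives a chain of ideals of $A$ with successive quotients $e\Delta\otimes_R\Delta'e$. Both tensor factors are finitely generated projective $R$--modules.

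Consider a non--zero quotient. As $A$ is commutative, $xv\otimes m=v\otimes mx$ for all $v\in e\Delta$ and $m\in\Delta'e$. The module $\Delta'e$ has constant positive rank, so there are elements $m_k\in\Delta'e$ and linear forms $\phi_k$ on $\Delta'e$ such that $\sum_k\phi_k(m_k)=1$. Applying $1\otimes\phi_k$ with $m=m_k$ and summing over $k$ gives
$$xv=\Big(\sum_k\phi_k(m_kx)\Big)v\qquad\text{for all }v\in e\Delta.$$
So $x$ acts as a scalar on each quotient of the chain. These quotients are projective of constant rank. Hence the characteristic polynomial of $x$ on $A$, which is $q$, is a product of monic linear factors.

(c) Let $R$ be an integral domain. Up to renumbering, every monic divisor of $p$ has the form $q=(x-u_1)\cdots(x-u_d)$, so the conditions in (a) and (b) are equivalent. By Corollary~\ref{consequences}(a), $I=(1)$ if and only if $E_1=0$.

Suppose that $d\ge1$ and write $p=qh$. By Lemma~\ref{monic stable} and Proposition~\ref{cofactor}, $I=(q)$ if and only if $\Omega$ is $q$--admissible and $(1+2(-1)^dx)h^\circ$ is a unit in $R[x]/(h)$. The latter holds if and only if its norm
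$$\prod_{i>d}(1+2(-1)^du_i)\,h^\circ(u_i)$$
is a unit of $R$. For $i>d$ we have $2u_ih^\circ(u_i)=-h(-u_i)$. Regarding this as an identity of integral polynomials in $\bu$ and cancelling $2u_i$ gives $h^\circ(u_i)=\pm\prod_{j>d,\,j\ne i}(u_i+u_j)$. The criterion follows.
\end{proof}

\begin{Example}\label{noncellular}
Let $R=\Q[\tau]/(\tau^2)$ and $\bu=(1,1,1,1)$. Then $p=qh$, where $q=(x-1)^2-\tau$ and $h=(x-1)^2+\tau$. Let $\Omega$ be the $q$--admissible sequence. The polynomial $(1+2x)h^\circ=-2(1+2x)$ is a unit modulo $h$, because $x-1$ is nilpotent modulo $h$. So $\overline{(p)}=(q)$ by Proposition~\ref{cofactor}, and $\W_{4,n}(\bu)$ is free for every $n$. However, $q$ has no root in $R$, so $\W_{4,3}(\bu)$ is not cellular.
\end{Example}

\begin{Remark}
By iterating Proposition~\ref{truncation}, the proof of Theorem~\ref{B}(b) applies with $3$ replaced by any odd $n\ge3$. When $R$ has zero divisors, we have not determined whether $\W_{r,n}(\bu)$ can be cellular for a particular even $n\ge4$ without being cellular for all $n$.
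\end{Remark}

\section{The irreducible $\W_n(P)$--modules}

In this section modules are left modules, and they are not assumed to be finitely generated over $R$. An irreducible $\W_n(P)$--module annihilated by $E_1$ is the same thing as an irreducible $\H_n(P)$--module. We first describe the remaining modules when $n=2$.

\begin{Lemma}\label{n=2}
The map $D\mapsto\operatorname{Ann}_R(D)$ is a bijection from the isomorphism classes of irreducible $\W_2(P)$--modules with $E_1D\ne0$ to the maximal ideals of $R$ which contain $\overline P\cap R$ and do not contain every $\omega_a$.
\end{Lemma}

\begin{proof}
Write $\W=\W_2(P)$ and $E=E_1$, and let $V=\W E$. By Lemma~\ref{two strands} and relation~(e), $V$ is spanned by the elements $X_1^aE$. So $V\cong R[x]/\overline P$ by Corollary~\ref{consequences}(a), and $E\W E=\sum_aR\omega_aE$.

Let $D$ be irreducible and let $0\ne v\in ED$. Then $D=\W v$, so $D$ is a quotient of $V$ and
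$$ED=E\W v=\sum_aR\omega_av\subseteq Rv.$$
Thus every non--zero element of $ED$ generates it over $R$, so $ED\cong R/\m$ for a maximal ideal $\m$. The display shows that some $\omega_a\notin\m$. Also $\overline P\cap R\subseteq\m$, because $\overline P\cap R$ annihilates $E$. As $D=\W v$, we have $\operatorname{Ann}_R(D)=\m$, and $D$ is a quotient of $V/\m V$.

It remains to show that, for each such ideal $\m$, the module $V/\m V$ has a unique irreducible quotient and that $E$ is non--zero on it. As $\omega(\overline P)\subseteq\overline P\cap R\subseteq\m$, the map $\omega$ induces a non--zero linear form on $V/\m V$. So the image $v_0$ of $E$, which generates $V/\m V$, is non--zero. We have $Eg(X_1)v_0=\omega(g)v_0$, so $E$ is non--zero on $V/\m V$. Moreover, any submodule which is not annihilated by $E$ contains $v_0$. Hence the sum of all proper submodules is annihilated by $E$. It is therefore the unique maximal submodule, and it does not contain the image $Rv_0$ of $E$.
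\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $n=2$ this is Lemma~\ref{n=2}. Suppose that $n\ge3$. If $e$ is an idempotent in a ring $\W$ then $D\mapsto eD$ is a bijection from the irreducible $\W$--modules with $eD\ne0$ to the irreducible $e\W e$--modules; the proof in \cite[\S6.2]{Green} applies to any ring. So, by Proposition~\ref{truncation}, the irreducible $\W_n(P)$--modules not annihilated by $E_1$ are in bijection with the irreducible $\W_{n-2}(\overline P)$--modules. The theorem follows by induction, since $\overline{\overline P}=\overline P$ and $\W_1(\overline P)=\H_1(\overline P)$.
\end{proof}

We end by applying this to the affine Wenzl algebra over a field $R$. If $\Omega$ is not admissible then $E_1=0$ and $\Waff_n=\Haff_n$, so we assume that it is admissible. We say that $\Omega$ is \textsf{rational} if it satisfies a non--trivial linear recurrence with constant coefficients. Equivalently, the ideal
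$$Q=\{g\in R[x]\mid\omega(x^ag)=0\text{ for all }a\ge0\}$$
is non--zero. Set $\Haff_0=R$. Every irreducible $\Haff_m$--module is finite dimensional, because $\Haff_m$ is a finitely generated module over the central subalgebra of symmetric polynomials in $X_1,\dots,X_m$.

\begin{Cor}\label{affine irreds}
Suppose that $R$ is a field, that $\Omega$ is admissible and that $n\ge2$. The irreducible $\Waff_n(\Omega)$--modules $D(f,L)$ are labelled by the pairs $(f,L)$, where $0\le f\le\frac n2$ and $L$ is an irreducible $\Haff_{n-2f}$--module up to isomorphism, except that $f=\frac n2$ is omitted if all $\omega_a=0$. The module $D(f,L)$ is finite dimensional if and only if $f=0$ or $\Omega$ is rational.
\end{Cor}

\begin{proof}
The zero ideal is stable, so the labelling is the case $P=0$ of Theorem~\ref{C}. The modules $D(0,L)=L$ are finite dimensional, so suppose that $f\ge1$.

If $D(f,L)$ is finite dimensional then it is annihilated by $c(X_1)$ for some $c\ne0$. It is then annihilated by $E_1X_1^ac(X_1)E_1=\omega(x^ac)E_1$, for all $a\ge0$, but not by $E_1$. So $c\in Q$ and $\Omega$ is rational.

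Conversely, suppose that $Q\ne0$. By Lemma~\ref{two strands}, $\omega(x^a\sigma(g))=\omega(\sigma(x^a)g)=0$ for $g\in Q$, so $Q$ is stable. If $f<\frac n2$ then choose $c\ne0$ such that $c(X_1)L=0$, and otherwise let $c=1$. Then $h=c(x)c(-x)$ is a polynomial in $x^2$, so \eqref{leibniz} gives $\sigma(hg)=h\sigma(g)$ for $g\in Q$. Hence $P=hQ$ is a non--zero stable ideal, and $\W_n(P)$ is finite dimensional by Theorem~\ref{A}.

If $f<\frac n2$ then $L$ is an $\H_{n-2f}(P)$--module. If $f=\frac n2$ then some $\omega_a\ne0$, so $P\cap R=0$. In both cases $(f,L)$ labels an irreducible $\W_n(P)$--module, by Theorem~\ref{C}. The label of a module is found by applying the idempotents of Proposition~\ref{truncation} repeatedly, and this commutes with inflation along $\Waff_n\to\W_n(P)$. So this module inflates to $D(f,L)$, which is therefore finite dimensional.
\end{proof}

\end{document}
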